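\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newtheorem{df}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\DD}{\mathbb{D}^{1,2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill $\blacksquare$\smallskip}

\begin{document}

\title{It\^o formula, Gaussian integration by parts and covariance
measure structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the It\^o formula of Kruk, Russo and Tudor
for Gaussian processes with a {\em covariance measure structure}. It
consists of the fundamental theorem of calculus along the chords of the
path, one finite-dimensional integration by parts and one passage to the
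limit. We also obtain from the same integration by parts the relation
between forward, backward and Skorohod integrals.
\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\in[0,T]}$ be a continuous centered Gaussian process
starting from zero, not necessarily a semimartingale. Two kinds of change
of variables formulae may be available for $f(X_t)$:
\begin{description}
\item{$\bullet$ } pathwise formulae, whose correction term involves the
quadratic variation of $X$, see \cite{RV1993, RV2000};
\item{$\bullet$ } formulae for the Skorohod integral, whose correction
term involves the variance $\gamma(t)=E(X_t^2)$, see \cite{AMN}.
\end{description}
Kruk, Russo and Tudor \cite{KRT} studied the processes whose covariance is
the distribution function of a signed measure. This class contains the
fractional Brownian motion with $H\ge\frac12$ and the bifractional Brownian
motion with $HK\ge\frac12$. Their main result, Corollary 8.13 of
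\cite{KRT}, states that
\begin{equation}\label{ito}
f(X_t)=f(X_0)+\int_0^t f'(X_s)\,\delta X_s
+\frac12\int_0^t f''(X_s)\,d\gamma(s)
\end{equation}
whenever $f\in C^2(\R)$ and $f''$ is bounded. They deduce it from a formula
of the first kind. For this they identify the quadratic variation of $X$,
estimate the Skorohod integral on Sobolev spaces of processes, and compare
it with the forward integral (their Theorem 8.1).

Several other routes to (\ref{ito}) are known, under various hypotheses.
\begin{description}
\item{$\bullet$ } Al\`os, Mazet and Nualart \cite{AMN} represent $X$ by a
Volterra kernel and regularize the kernel.
\item{$\bullet$ } Nualart and Taqqu \cite{NT} use Taylor expansions and
Riemann sums of Wick products. This requires more derivatives of $f$ and a
control of the squared increments of $X$.
\item{$\bullet$ } Sottinen and Viitasaari \cite{SV} treat polynomials first
and then approximate $f$.
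\item{$\bullet$ } One can check the duality relation on a special family of
test variables, such as Hermite polynomials or Wick exponentials, see
\cite{HJT, Leb, Bender} and also \cite{KR}.
\end{description}
The shortest earlier proof we know is the last one, in the $S$-transform
version of Bender \cite{Bender}. Reduced to the present setting, it computes
the $S$-transform of $f(X_t)$ by a Gaussian change of measure. It then uses
the heat equation, up to the boundary where the variance vanishes, and a
chain rule for Stieltjes integrals in two variables. Finally, the density
of the span of the Wick exponentials in $\DD$ identifies the resulting
integral with the divergence.

\smallskip

Our aim is to show that, when $X$ has a covariance measure, none of these
tools is needed. We write an increment of $f(X)$ exactly, and to first
order only:
\[
f(X_b)-f(X_a)=\int_0^1 f'(X^\theta)\,(X_b-X_a)\,d\theta,
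\qquad X^\theta=(1-\theta)X_a+\theta X_b .
\]
We multiply by an arbitrary test variable and remove the factor $X_b-X_a$
by Gaussian integration by parts. When the derivative falls on the test
variable, we get the Skorohod integral. When it falls on $f'$, we get
$f''(X^\theta)$ times the number
\[
E\big(X^\theta(X_b-X_a)\big)=\tfrac12\big(\gamma(b)-\gamma(a)\big)
+\big(\theta-\tfrac12\big)E(X_b-X_a)^2 .
\]
The first term is the It\^o correction. The second one disappears in the
limit, because $\theta-\frac12$ has mean zero. No random squared increment
occurs, and neither $f$ nor the test variable is approximated. The Skorohod
integrability of $f'(X)$ comes out of the same computation. The argument
does use the covariance measure, and we make no claim on the more singular
processes covered by \cite{KR, HJT, Leb, SV, Bender}.

The ingredients are classical. The integration by parts is Stein's lemma
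\cite{Stein}, and ordinary calculus on polygonal approximations goes back
to Wong and Zakai \cite{WZ}. Passing to the limit in the duality relation
is a standard device, see \cite{AMN, Nualart}, and the increments of
$\gamma$ arise from a similar covariance computation in \cite{NT}. Only
their combination, which we have not found in the literature, is proposed
as new.

\smallskip

The plan is the following. Section 2 contains the definitions and the
integration by parts. Formula (\ref{ito}) is proved in Section 3. Our proof
bypasses Theorem 8.1 of \cite{KRT}. Since that result has its own interest,
Section 4 derives it separately, after some corrections to its statement.

\section{Preliminaries}

Throughout, $X$ is as in the introduction and generates the $\sigma$-field
of the probability space. We write $\|\cdot\|_2$ for the norm of
$L^2(\Omega)$. Centered Gaussian variables which tend to zero a.s.\ have
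variances tending to zero, so $X$ is continuous in $L^2(\Omega)$.

We assume that $X$ has a {\bf covariance measure}, that is, a finite signed
measure $\mu$ on $]0,T]^2$ such that
\[
R(s,t):=E(X_sX_t)=\mu(]0,s]\times]0,t]).
\]
This measure is symmetric. Let $\nu$ be the marginal of $|\mu|$ and $M$ its
total mass. Since $\gamma(t)=\mu(]0,t]^2)$, the function $\gamma$ is the
distribution function of the image of $\mu$ under $(r,s)\mapsto r\vee s$.
In particular, its total variation is at most $M$.

As usual, $\cH$ is the Hilbert space generated by the step functions with
$\langle 1_{]0,s]},1_{]0,t]}\rangle_\cH=R(s,t)$. The Wiener integral
$h\mapsto X(h)$ is the linear isometry from $\cH$ into $L^2(\Omega)$ which
sends $1_{]0,t]}$ to $X_t$. For step functions we have
\begin{equation}\label{H}
\langle\varphi,\psi\rangle_\cH=\int\varphi(r)\psi(s)\,d\mu(r,s),\qquad
\|\varphi\|_\cH^2\le\int|\varphi\otimes\varphi|\,d|\mu|
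\le\int\varphi^2\,d\nu,
\end{equation}
by $2|ab|\le a^2+b^2$. Step functions being dense in $L^2(\nu)$, every
function of $L^2(\nu)$ defines an element of $\cH$, and (\ref{H}) remains
true.

The set $Cyl$ of test variables consists of the
$F=g(X(h_1),\dots,X(h_m))$ with $g\in C_b^\infty(\R^m)$ and $h_j\in\cH$.
Their Malliavin derivative is
\[
DF=\sum_{j=1}^m\partial_jg(X(h_1),\dots,X(h_m))\,h_j .
\]

\begin{df}\label{sko}
Let $u$ be a measurable process with $E\int u_s^2\,d\nu(s)<\infty$. We
write $u\in Dom(\delta)$ if some $S\in L^2(\Omega)$ satisfies
\begin{equation}\label{dual}
E(FS)=E\langle DF,u\rangle_\cH\qquad\mbox{for all }F\in Cyl.
\end{equation}
Then $S$ is the {\bf Skorohod integral} of $u$. The Skorohod integral of
$u1_{]0,t]}$ is denoted by $\int_0^tu_s\,\delta X_s$.
\end{df}

The variable $S$ is unique, as $Cyl$ is dense in $L^2(\Omega)$, and the
choice $F=1$ shows that it is centered. By (\ref{H}), our integrands belong
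to the space $L^2(\Omega;L_\mu)$ of \cite{KRT}, and our test variables
include those used there. So an integral in the sense of Definition
\ref{sko} is also one in the sense of \cite{KRT}.

\begin{lem}[Gaussian integration by parts]\label{ibp}
Let $(G_1,\dots,G_m,\xi)$ be a centered Gaussian vector, possibly
degenerate, and $G=(G_1,\dots,G_m)$. Let $\Phi\in C^1(\R^m)$ be such that
$\Phi(G)$ and all the $\partial_j\Phi(G)$ are square integrable. Then
\[
E\big(\Phi(G)\,\xi\big)=\sum_{j=1}^mE\big(\partial_j\Phi(G)\big)\,E(G_j\xi).
\]
\end{lem}
{\bf Proof: } We may assume $E\xi^2=1$. Put $c=E(G\xi)\in\R^m$, so that
$G-c\xi$ is independent of $\xi$. Conditionally on $G-c\xi=y$, the claim
reads $\int x\psi(x)p(x)\,dx=\int\psi'(x)p(x)\,dx$, where
$\psi(x)=\Phi(y+cx)$ and $p$ is the standard normal density. For almost
every value $y$, both $\psi p$ and $(\psi p)'=(\psi'-x\psi)p$ are
integrable, so the latter has integral zero. \qed

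\section{The It\^o formula}

\begin{thm}\label{main}
Let $X$ be a continuous centered Gaussian process with $X_0=0$ which has a
covariance measure. Let $f\in C^2(\R)$ have a bounded second derivative.
Then, for every $t\in[0,T]$, the process $u=f'(X)1_{]0,t]}$ belongs to
$Dom(\delta)$ and (\ref{ito}) holds a.s.
\end{thm}
{\bf Proof: } Since $f'$ grows at most linearly and $f$ at most
quadratically, $E\int u_s^2\,d\nu(s)$ is finite and
\[
S=f(X_t)-f(X_0)-\frac12\int_0^tf''(X_s)\,d\gamma(s)
\]
is square integrable. We fix $t>0$ and $F\in Cyl$, and we check
(\ref{dual}).

\smallskip
{\em i) An exact identity.} For $n\ge1$ let $t_i=it/n$. For $1\le i\le n$
and $\theta\in[0,1]$ set
\[
I_i=]t_{i-1},t_i],\qquad \xi_i=X_{t_i}-X_{t_{i-1}}=X(1_{I_i}),\qquad
X_i^\theta=(1-\theta)X_{t_{i-1}}+\theta X_{t_i}.
\]
The fundamental theorem of calculus gives
\begin{equation}\label{ftc}
f(X_t)-f(X_0)=\sum_{i=1}^n\int_0^1f'(X_i^\theta)\,\xi_i\,d\theta .
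\end{equation}
Lemma \ref{ibp}, applied with $\Phi(G)=Ff'(X_i^\theta)$ and $\xi=\xi_i$,
gives
\begin{equation}\label{step}
E\big(Ff'(X_i^\theta)\,\xi_i\big)
=E\big(f'(X_i^\theta)\langle DF,1_{I_i}\rangle_\cH\big)
+E\big(Ff''(X_i^\theta)\big)\,E(X_i^\theta\xi_i).
\end{equation}
Since $X_i^\theta=\frac12(X_{t_i}+X_{t_{i-1}})+(\theta-\frac12)\xi_i$, we
have
\begin{equation}\label{cov}
E(X_i^\theta\xi_i)=\tfrac12\big(\gamma(t_i)-\gamma(t_{i-1})\big)
+\big(\theta-\tfrac12\big)\,\mu(I_i\times I_i).
\end{equation}
Combining (\ref{ftc}), (\ref{step}) and (\ref{cov}), we obtain
\begin{equation}\label{exact}
E\big(F\,(f(X_t)-f(X_0))\big)=E\langle DF,u^n\rangle_\cH
+\frac12E\Big(F\int_0^tv^n_s\,d\gamma(s)\Big)+E(FB_n),
\end{equation}
where
\begin{gather*}
u^n=\sum_{i=1}^n1_{I_i}\int_0^1f'(X_i^\theta)\,d\theta,\qquad
v^n=\sum_{i=1}^n1_{I_i}\int_0^1f''(X_i^\theta)\,d\theta,\\
B_n=\sum_{i=1}^n\mu(I_i\times I_i)\int_0^1\big(\theta-\tfrac12\big)
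\big(f''(X_i^\theta)-f''(X_{t_i})\big)\,d\theta .
\end{gather*}
We were free to subtract $f''(X_{t_i})$ in $B_n$ because
$\int_0^1(\theta-\frac12)\,d\theta=0$.

\smallskip
{\em ii) The limit.} The process $X$ is continuous in $L^2(\Omega)$, $f'$
is Lipschitz and $f''$ is bounded and continuous. So the two maps
\begin{equation}\label{maps}
(a,b,\theta)\longmapsto f^{(k)}\big((1-\theta)X_a+\theta X_b\big),
\qquad k=1,2,
\end{equation}
are continuous, hence uniformly continuous, from $[0,T]^2\times[0,1]$ to
$L^2(\Omega)$. Comparing their values at $(t_{i-1},t_i,\theta)$ and at
$(s,s,\theta)$, we see that
\[
\rho_n:=\max_{k=1,2}\ \max_{1\le i\le n}\ \sup_{s\in I_i,\ \theta\in[0,1]}
\big\|f^{(k)}(X_i^\theta)-f^{(k)}(X_s)\big\|_2\longrightarrow0 .
\]
For $s\in]0,t]$, both $\|u^n_s-u_s\|_2$ and $\|v^n_s-f''(X_s)\|_2$ are at
most $\rho_n$. We now use, in turn, (\ref{H}), the bound on the variation of
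$\gamma$, and the disjointness of the squares $I_i\times I_i$. This gives
\[
E\|u^n-u\|_\cH^2\le M\rho_n^2,\quad
\Big\|\int_0^t\big(v^n_s-f''(X_s)\big)\,d\gamma(s)\Big\|_2\le M\rho_n,\quad
\|B_n\|_2\le M\rho_n .
\]
As $F$ and $\|DF\|_\cH$ are bounded, (\ref{exact}) becomes in the limit
$E(FS)=E\langle DF,u\rangle_\cH$. \qed

\begin{rem}
\begin{description}
\item[i)] In \cite{KRT} the law of $X$ is assumed to have full support. We
did not need this.
\item[ii)] The proof also covers the $f\in C^2(\R)$ which satisfy the growth
condition of \cite{AMN}, namely
$|f(x)|+|f'(x)|+|f''(x)|\le Ce^{\lambda x^2}$ with $4\lambda\max\gamma<1$.
Indeed, $(1-\theta)X_a+\theta X_b$ has variance at most $\max\gamma$, so its
images under $f$, $f'$, $f''$ are bounded in $L^p(\Omega)$ for some $p>2$.
This gives the required integrability. The maps (\ref{maps}), being
continuous in probability, are then continuous in $L^2(\Omega)$.
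\item[iii)] By the description of $d\gamma$ as an image measure, the last
term of (\ref{ito}) equals
$\frac12\int_{]0,t]^2}f''(X_{r\vee s})\,d\mu(r,s)$. Splitting the square
into its diagonal and two triangles gives the variant stated in Lemma 8.11
of \cite{KRT}.
\end{description}
\end{rem}

\begin{ex}
\normalfont The bifractional Brownian motion $B^{H,K}$ has a covariance
measure when $2HK\ge1$, see Section 4.4 of \cite{KRT}, and
$\gamma(t)=t^{2HK}$. The correction term is therefore
$HK\int_0^tf''(B_s^{H,K})s^{2HK-1}ds$. For $K=1$ this is the formula for
the fractional Brownian motion, and for $2HK=1$ it has the same form as for
the Wiener process.
\end{ex}

\section{Forward and backward integrals}

Nothing in this section is needed for Theorem \ref{main}. We put $X_s=0$
for $s<0$ and $X_s=X_T$ for $s>T$. Following \cite{RV1993}, the forward and
backward integrals are the limits in probability
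\begin{align*}
\int_0^tY\,d^-X&=\lim_{\eps\downarrow0}
\int_0^tY_s\frac{X_{s+\eps}-X_s}{\eps}\,ds,\\
\int_0^tY\,d^+X&=\lim_{\eps\downarrow0}
\int_0^tY_s\frac{X_s-X_{s-\eps}}{\eps}\,ds .
\end{align*}
The space $\DD$ is the closure of $Cyl$ for the norm given by
$\|G\|_{1,2}^2=E(G^2)+E\|DG\|_\cH^2$, see \cite{Nualart}.

\begin{thm}\label{fwd}
Let $Y$ be a c\`adl\`ag process. Suppose that, for some $Z\in L^2(\Omega)$,
the following conditions hold.
\begin{description}
\item[a)] $\sup_s|Y_s|\le Z$.
\item[b)] For almost every $s$ we have $Y_s\in\DD$, with derivative
$r\mapsto D_rY_s$, where $(D_rY_s)$ is a jointly measurable field and
$\sup_{r,s}|D_rY_s|\le Z$.
\item[c)] The limit
$D_rY_{s-}=\lim_{\eps\downarrow0}\frac1\eps\int_{s-\eps}^sD_rY_\sigma\,d\sigma$
exists a.s.\ for $(|\mu|+\nu\otimes\nu)$-almost every $(r,s)$.
\end{description}
Then, for every $t$, we have $Y1_{]0,t]}\in Dom(\delta)$, the forward
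integral exists as a limit in $L^2(\Omega)$, and
\begin{equation}\label{trace}
\int_0^tY\,d^-X=\int_0^tY_s\,\delta X_s
+\int_{]0,T]\times]0,t]}D_rY_{s-}\,d\mu(r,s).
\end{equation}
The same is true for the backward integral, if $D_rY_{s-}$ is replaced in
c) and in (\ref{trace}) by
$D_rY_{s+}=\lim_{\eps\downarrow0}\frac1\eps\int_s^{s+\eps}D_rY_\sigma\,d\sigma$.
\end{thm}

\begin{rem}
This is Theorem 8.1 of \cite{KRT}, with three adjustments to the wording of
the arXiv version.
\begin{description}
\item[i)] There the last integral is taken over $[0,t]^2$, which is correct
for $t=T$ but not in general. If $Y_s=X_T$ for all $s$, the forward and
Skorohod integrals differ by $R(T,t)$, not by $R(t,t)$.
\item[ii)] We state b) in the form in which it is used in \cite{KRT}: the
variables $Y_s$ are differentiated, and the bound is applied to Lebesgue
averages in $s$. A bound valid only $|\mu|$-a.e.\ would, for the Wiener
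process, concern the diagonal alone. On the other hand, we do not assume
that $Y$ belongs to a Sobolev space of processes.
\item[iii)] The second half of c) in \cite{KRT} has to be read as follows:
for each $s$, $D_rY_{s-}=D_rY_s$ outside a $\nu$-null set of $r$. So read,
that hypothesis implies ours.
\end{description}
\end{rem}

As in \cite{NP, KRT}, we split the regularized integral into a divergence
and a trace. The gain here is more modest than in Section 3. We compute
directly the covariance of two regularizations, which avoids the Sobolev
spaces of processes and the Fubini theorem for $\delta$. For $G\in\DD$ and
$h\in\cH$ we write
\[
D_hG=\langle DG,h\rangle_\cH,\qquad W(G,h)=G\,X(h)-D_hG .
\]
Thus $W(G,h)$ is the Wick product of $G$ and $X(h)$. The next identities
are classical.

\begin{lem}\label{wick}
Let $F\in Cyl$, $G,G'\in\DD$ and $h,k\in\cH$. Then $W(G,h)\in L^2(\Omega)$
and
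\begin{align}
E\big(F\,W(G,h)\big)&=E(G\,D_hF),\label{w1}\\
E\big(W(G,h)\,W(G',k)\big)&=E(GG')\langle h,k\rangle_\cH
+E(D_kG\,D_hG').\label{w2}
\end{align}
\end{lem}
{\bf Proof: } Suppose first that $G,G'\in Cyl$. Lemma \ref{ibp} applied to
the product $FG$ gives (\ref{w1}). It does so also for $F=W(G',k)$, which is
a smooth function of a Gaussian vector with derivatives of linear growth.
For this $F$ we have $D_hF=G'\langle h,k\rangle_\cH+W(D_hG',k)$, and a
second use of (\ref{w1}) gives (\ref{w2}). In particular
$\|W(G,h)\|_2\le\|h\|_\cH\|G\|_{1,2}$. Hence, if $G_n\in Cyl$ tends to $G$
in $\DD$, the sequence $W(G_n,h)$ is Cauchy in $L^2(\Omega)$. It tends to
$W(G,h)$ in $L^1(\Omega)$, so both identities extend to $\DD$. \qed

\medskip
\noindent{\bf Proof} of Theorem \ref{fwd}: We first note that $\nu$ has no
atom. Indeed,
\[
\mu(]0,a]\times\{v\})=\lim_{\eps\downarrow0}E\big(X_a(X_v-X_{v-\eps})\big)=0
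\]
for all $a$, so $\mu$, and hence $|\mu|$, vanishes on $]0,T]\times\{v\}$.

Let $h_s^\eps=\frac1\eps1_{]s,(s+\eps)\wedge T]}$ and set
\begin{gather*}
Y_v^\eps=\int_0^tY_s\,h_s^\eps(v)\,ds,\qquad
K^\eps(r,v)=\int_0^tD_rY_s\,h_s^\eps(v)\,ds,\\
S_\eps=\int_0^tW(Y_s,h_s^\eps)\,ds .
\end{gather*}
By the definition of $W$ and (\ref{H}),
\begin{equation}\label{split}
\int_0^tY_s\frac{X_{s+\eps}-X_s}{\eps}\,ds=S_\eps+\int K^\eps\,d\mu .
\end{equation}
Both $|Y^\eps|$ and $|K^\eps|$ are bounded by $Z$. As $\eps\to0$,
$Y_v^\eps$ tends to $Y_{v-}1_{]0,t]}(v)$. A path of $Y$ has countably many
jumps and $\nu$ has no atom, so $Y^\eps\to Y1_{]0,t]}$ in
$L^2(P\otimes\nu)$, and therefore in $L^2(\Omega;\cH)$. By c),
$K^\eps(r,v)$ tends to $D_rY_{v-}1_{]0,t]}(v)$ almost everywhere, both for
$P\otimes|\mu|$ and for $P\otimes\nu\otimes\nu$. In particular, the last
term of (\ref{split}) tends in $L^2(\Omega)$ to the last term of
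(\ref{trace}).

Next we integrate (\ref{w2}) in the two time variables. The ordinary Fubini
theorem gives
\[
E(S_\eps S_\eta)=E\langle Y^\eps,Y^\eta\rangle_\cH
+E\iint K^\eps(r,v')\,K^\eta(r',v)\,d\mu(r,v)\,d\mu(r',v').
\]
Under $|\mu|\otimes|\mu|$, each of the pairs $(r,v')$ and $(r',v)$ has
distribution $\nu\otimes\nu$. By dominated convergence, $E(S_\eps S_\eta)$
has a finite limit as $(\eps,\eta)\to(0,0)$. Hence
$E(S_\eps-S_\eta)^2\to0$, and $S_\eps$ converges in $L^2(\Omega)$ to some
$S$.

Finally, integrating (\ref{w1}) in time gives
$E(FS_\eps)=E\langle DF,Y^\eps\rangle_\cH$ for all $F\in Cyl$. In the limit
this says that $S=\int_0^tY_s\,\delta X_s$, and (\ref{trace}) follows from
(\ref{split}).

For the backward integral we take $h_s^\eps=\frac1\eps1_{](s-\eps)\vee0,s]}$.
The limits of $Y^\eps_v$ and $K^\eps(r,v)$ become $Y_v1_{]0,t[}(v)$ and
$D_rY_{v+}1_{]0,t[}(v)$. Since $\nu(\{t\})=0$, the rest is unchanged. \qed

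\begin{thebibliography}{99}

\bibitem{AMN} E. Al\`os, O. Mazet and D. Nualart, Stochastic calculus with
respect to Gaussian processes. {\em Ann. Probab.} {\bf 29} (2001), 766--801.

\bibitem{Bender} C. Bender, It\^o's formula for Gaussian processes with
stochastic discontinuities. {\em Ann. Probab.} {\bf 48} (2020), 458--492.

\bibitem{HJT} Y. Hu, M. Jolis and S. Tindel, On Stratonovich and Skorohod
stochastic calculus for Gaussian processes. {\em Ann. Probab.} {\bf 41}
(2013), 1656--1693.

\bibitem{KR} I. Kruk and F. Russo, Malliavin-Skorohod calculus and
Paley-Wiener integral for covariance singular processes. arXiv:1011.6478.

\bibitem{KRT} I. Kruk, F. Russo and C. A. Tudor, Wiener integrals, Malliavin
calculus and covariance measure structure. {\em J. Funct. Anal.} {\bf 249}
(2007), 92--142. arXiv:math/0606069.

\bibitem{Leb} J. Lebovits, Stochastic calculus with respect to Gaussian
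processes. arXiv:1408.1020.

\bibitem{Nualart} D. Nualart, {\em The Malliavin Calculus and Related
Topics}. Second edition, Springer, 2006.

\bibitem{NP} D. Nualart and E. Pardoux, Stochastic calculus with
anticipating integrands. {\em Probab. Theory Related Fields} {\bf 78}
(1988), 535--581.

\bibitem{NT} D. Nualart and M. S. Taqqu, Wick-It\^o formula for Gaussian
processes. {\em Stoch. Anal. Appl.} {\bf 24} (2006), 599--614.

\bibitem{RV1993} F. Russo and P. Vallois, Forward, backward and symmetric
stochastic integration. {\em Probab. Theory Related Fields} {\bf 97} (1993),
403--421.

\bibitem{RV2000} F. Russo and P. Vallois, Stochastic calculus with respect
to continuous finite quadratic variation processes. {\em Stochastics
Stochastics Rep.} {\bf 70} (2000), 1--40.

\bibitem{SV} T. Sottinen and L. Viitasaari, Stochastic analysis of Gaussian
processes via Fredholm representation. arXiv:1410.2230.

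\bibitem{Stein} C. Stein, Estimation of the mean of a multivariate normal
distribution. {\em Ann. Statist.} {\bf 9} (1981), 1135--1151.

\bibitem{WZ} E. Wong and M. Zakai, On the convergence of ordinary integrals
to stochastic integrals. {\em Ann. Math. Statist.} {\bf 36} (1965),
1560--1564.

\end{thebibliography}

\end{document}
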